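# A short proof of Donaldson's curvature formula for the space of volume forms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Donaldson computed the curvature of a natural Riemannian metric on the space of volume forms of a compact Riemannian manifold, and deduced that the sectional curvature is non-positive. We give a much shorter proof. The metric is an affine function of the potential, so its Christoffel symbols of the first kind are constant. Differentiating them gives the whole curvature tensor, and Stokes' theorem puts it in Donaldson's form.

## 1. The theorem and its history

Let $X$ be a closed oriented Riemannian manifold, with inner product $(\cdot,\cdot)$, volume form $\mu$ and Laplacian $\Delta=-\operatorname{div}\nabla$. Put

$$\mathcal H=\{\phi\in C^\infty(X):\ \rho:=1-\Delta\phi>0\},\qquad \langle\psi,\chi\rangle_\phi=\int_X\psi\chi\,\rho\,\mu .$$

The set $\mathcal H$ is open in $C^\infty(X)$, so its tangent vectors are functions on $X$. A family $\phi(s,t)$ in $\mathcal H$, or a vector field $\psi(s,t)$ along it, is a smooth function of $(x,s,t)$.

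Let $D$ be the Levi-Civita connection; its existence is checked below. The curvature is

$$R_{\alpha,\beta}\psi=(D_tD_s-D_sD_t)\psi,\qquad \alpha=\partial_s\phi,\quad \beta=\partial_t\phi .$$

With this sign, the unnormalised sectional curvature is $\langle R_{\alpha,\beta}\alpha,\beta\rangle$.

Following [1], write $v\times w$ for the exterior product of two vector fields. The curl of a bivector field $B$ is the vector field defined by

$$\iota_{\operatorname{curl}B}\,\mu=d(\iota_B\mu),\qquad\text{where }\ \iota_{v\times w}\mu=\mu(v,w,\dots).$$

In $\mathbb R^3$ this is the usual curl. If $\dim X=1$, then $B=0$ and we set $\operatorname{curl}B=0$.

**Theorem** (Donaldson [1, Theorem 1 and Corollary 1]). *For all $\phi\in\mathcal H$ and $\alpha,\beta,\psi\in C^\infty(X)$,*

$$R_{\alpha,\beta}\psi=(\nu_{\alpha,\beta},\nabla\psi),\qquad \nu_{\alpha,\beta}=\frac1\rho\operatorname{curl}\Big(\frac1\rho\,\nabla\alpha\times\nabla\beta\Big).\tag{1}$$

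*Moreover, $\mathcal H$ has non-positive sectional curvature:*

$$\langle R_{\alpha,\beta}\alpha,\beta\rangle=-\int_X|d\alpha\wedge d\beta|^2\,\frac{\mu}{\rho}\le0.\tag{2}$$

The opposite sign conventions for $R$ and for curl also occur in [1]. Reversing both leaves (1) unchanged.

**Previous work.** When $X$ is a surface, $\mathcal H$ is a space of Kähler potentials, whose curvature was found by Mabuchi [3], Semmes [4] and Donaldson [5]. For general $X$, the only proof I know is the one in [1]. It expands the commutator of two first-order operators with coefficients involving $1/\rho$, and reassembles the result using two vector identities.

Chen and He [2, Theorem A] quote the theorem without reproving it, and go on to prove non-positive curvature in the sense of Alexandrov. On Kähler manifolds, the sectional curvature of related metrics was computed by Chu, Collins and Lee [6] and by Guo, Smith and Tong [7]. The case $k=1$ of the metrics in [7] is the present one, up to scaling, for Kähler $X$. The recent papers [8, 9] study geodesics and distances for such metrics.

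**What is new.** The statement is Donaldson's, and the contribution here is the proof. It rests on one observation: for constant vector fields, $\langle D_\beta\psi,\chi\rangle$ does not depend on $\phi$. No result of [1] is used.

The principle behind this observation is classical. The Riemann–Christoffel formula expresses curvature through second derivatives of the metric and terms quadratic in the Christoffel symbols. A familiar case in which only the quadratic terms survive is that of Hessian metrics [10]. Here they alone survive because the metric is affine in $\phi$. I have not seen this applied to $\mathcal H$.

An independent appendix shortens the proof of the equivalence of the three boundary problems in [1, §3].

## 2. Proof of the theorem

**Step 1. The connection.** Along a path $\phi(t)$ define, as in [1],

$$D_t\psi=\dot\psi-\rho^{-1}(\nabla\dot\phi,\nabla\psi).$$

This connection is torsion-free, because the last term is symmetric in $\dot\phi$ and $\psi$. It preserves the metric, because $\dot\rho=-\Delta\dot\phi$ and Green's formula give

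$$\frac{d}{dt}\langle\psi,\chi\rangle=\langle\dot\psi,\chi\rangle+\langle\psi,\dot\chi\rangle-\int_X\big(\nabla\dot\phi,\nabla(\psi\chi)\big)\,\mu=\langle D_t\psi,\chi\rangle+\langle\psi,D_t\chi\rangle .$$

So it is the Levi-Civita connection, which is unique by the Koszul formula.

As for any connection, the terms of $D_tD_s\psi$ containing $\phi_{st}$, $\psi_s$, $\psi_t$ or $\psi_{st}$ have a sum symmetric in $s,t$, and drop out of the commutator. We may therefore compute $R$ on the family $\phi+s\alpha+t\beta$, with $\alpha,\beta,\psi,\chi$ fixed functions on $X$. We write $D_\alpha,D_\beta$ for $D_s,D_t$.

**Step 2. The curvature tensor.** We have $D_\beta\psi=-\rho^{-1}(\nabla\beta,\nabla\psi)$. The factor $\rho^{-1}$ cancels the factor $\rho$ in the metric:

$$\langle D_\beta\psi,\chi\rangle=-\int_X(\nabla\beta,\nabla\psi)\,\chi\,\mu .$$

*The right side does not depend on $\phi$.* Differentiating in the direction $\alpha$ therefore gives

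$$\langle D_\alpha D_\beta\psi,\chi\rangle=-\langle D_\beta\psi,D_\alpha\chi\rangle=-\int_X(\nabla\alpha,\nabla\chi)(\nabla\beta,\nabla\psi)\,\frac\mu\rho .$$

Subtract this from the same identity with $\alpha$ and $\beta$ exchanged:

$$\langle R_{\alpha,\beta}\psi,\chi\rangle=\int_X(d\alpha\wedge d\beta,\ d\chi\wedge d\psi)\,\frac\mu\rho .\tag{3}$$

Taking $\psi=\alpha$ and $\chi=\beta$ proves (2).

**Step 3. The vector field.** Curl is the adjoint of $d$. Indeed, for a 1-form $\eta$ and a bivector field $B$, the definition of curl gives

$$d(\eta\wedge\iota_B\mu)=d\eta\wedge\iota_B\mu-\eta\wedge\iota_{\operatorname{curl}B}\,\mu=\big(d\eta(B)-\eta(\operatorname{curl}B)\big)\mu ,$$

and the left side has integral zero by Stokes' theorem. Take $\eta=\chi\,d\psi$ and $B=\rho^{-1}\nabla\alpha\times\nabla\beta$. Then (3) reads

$$\langle R_{\alpha,\beta}\psi,\chi\rangle=\int_Xd\eta(B)\,\mu=\int_X\chi\,(\operatorname{curl}B,\nabla\psi)\,\mu=\big\langle(\nu_{\alpha,\beta},\nabla\psi),\chi\big\rangle .$$

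Since $\chi$ is arbitrary, (1) follows. ∎

## 3. Comparison and consequences

With the connection in hand, the proof in [1] proceeds as follows.

1. It differentiates the vector fields $\rho^{-1}\nabla\phi_s$ and $\rho^{-1}\nabla\phi_t$ in the parameters.
2. It rewrites their Lie bracket using an identity for $\operatorname{curl}(v\times w)$.
3. It extracts a factor $\rho^{-1}$ using an identity for $\operatorname{curl}(f\,v\times w)$.
4. It expands two divergences and cancels the terms in $\Delta\alpha$, $\Delta\beta$ and $\nabla(\rho^{-1})$.
5. It obtains (2) from (1) by a further computation with Stokes' theorem.

The two identities in items 2 and 3 are left there as an exercise.

The proof above needs none of items 1–4. It computes no derivative of $1/\rho$, no Lie bracket and no Hessian, and it uses no coordinates on $X$. The sign of the curvature is visible in (3), before curl appears. The use of Stokes' theorem in Step 3 takes the place of item 5.

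Three further facts can be read off.

**(a)** The field $\nu_{\alpha,\beta}$ preserves the volume form $\rho\mu$, as stated in [1]. With $B$ as in Step 3,
$$\mathcal L_{\nu_{\alpha,\beta}}(\rho\mu)=d(\iota_{\operatorname{curl}B}\,\mu)=dd(\iota_B\mu)=0.$$

**(b)** The whole curvature operator is non-positive. For finitely many pairs $\alpha_i,\beta_i$, formula (3) gives
$$\sum_{i,j}\langle R_{\alpha_i,\beta_i}\alpha_j,\beta_j\rangle=-\int_X\Big|\sum_i d\alpha_i\wedge d\beta_i\Big|^2\,\frac\mu\rho\le0 .$$

**(c)** On a surface, define the Poisson bracket by $\{f,g\}\rho\mu=df\wedge dg$. Then $\iota_B\mu=\{\alpha,\beta\}$, and (1) becomes $R_{\alpha,\beta}\psi=-\{\{\alpha,\beta\},\psi\}$. Up to normalisation, this is the formula of [3, 4, 5].

## Appendix. The three boundary problems

Section 3 of [1] shows that three problems are equivalent, assuming suitable regularity, by three separate computations. We show that one of them, the Legendre transform computation, suffices. The transformations are those of [1]. We treat smooth solutions in the elliptic case $\epsilon>0$. Nothing here is used in the proof of the theorem.

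Let $X$ be connected, and fix $\phi_0,\phi_1\in\mathcal H$. Put
$$\rho_i=1-\Delta\phi_i,\qquad P=\epsilon\partial_z^2-\Delta,\qquad L=\max(0,\ \phi_0-\phi_1+z).$$
A *slab* is a set $\Omega=\{H_0(x)<z<H_1(x)\}\subset X\times\mathbb R$, with $H_0<H_1$ smooth. The *flux* of a function $\theta$ through a graph $z=H(x)$ is $\epsilon\theta_z-(\nabla\theta,\nabla H)$. The three problems ask for the following.

- **(Φ)** A smooth $\Phi$ on $X\times[0,1]$ with $\Phi(\cdot,i)=\phi_i$, $\rho:=1-\Delta\Phi>0$ and $\rho\,\Phi_{tt}=\epsilon+|\nabla\Phi_t|^2$.
- **(θ)** A slab $\Omega$ and $\theta\in C^\infty(\overline\Omega)$ with $P\theta=0$, having value $i$ and flux $\rho_i$ on $z=H_i$, for $i=0,1$. Solutions are taken up to vertical translation.
- **(U)** A $C^1$ function $U\ge L$ on $X\times\mathbb R$ such that $\{U>L\}$ is a slab $\Omega$, the restriction $U|_{\overline\Omega}$ is smooth, and $PU=\rho_0$ in $\Omega$.

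The last equation is printed in [1] with $-P$ in place of $P$. The sign above is the one the computation gives.

**Proposition.** *The solutions of the three problems are in bijection.*

*Proof.* Call a smooth $\Phi$ *admissible* if $\Phi_{tt}>0$ and $\Phi(\cdot,0)=\phi_0$. For such $\Phi$, the substitution $z=\Phi_t(x,t)$ maps $X\times[0,1]$ diffeomorphically onto a closed slab. Let $t=\theta(x,z)$ be its inverse, and put $U=\phi_0-\Phi+tz$ on the slab. The chain rule gives

$$U_z=\theta,\qquad\nabla U=\nabla\phi_0-\nabla\Phi,\qquad\theta_z=\frac1{\Phi_{tt}},\qquad\nabla\theta=-\frac{\nabla\Phi_t}{\Phi_{tt}}.\tag{4}$$

So the flux of $\theta$ through the level set $\{\theta=t\}$ is $r=(\epsilon+|\nabla\Phi_t|^2)/\Phi_{tt}>0$. Also, (4) gives $U_{zz}=1/\Phi_{tt}$ and $-\Delta U=\rho_0-\rho-(\nabla\Phi_t,\nabla\theta)$. Hence

$$PU-\rho_0=r-\rho.\tag{5}$$

The solutions of (Φ) are exactly the admissible $\Phi$ with $r=\rho$ and $\Phi(\cdot,1)=\phi_1$.

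Conversely, every smooth $\theta$ on a closed slab with $P\theta=0$ and boundary values $0,1$ comes from a unique admissible $\Phi$. Indeed, $\theta_z>0$ on the boundary by Hopf's lemma, and so everywhere by the maximum principle for $P\theta_z=0$. The level sets are therefore graphs $z=h(x,t)$ with $h_t>0$, and $\Phi=\phi_0+\int_0^th$.

*Suppose $\Phi$ solves (Φ).* By (5), $PU=\rho_0$. Hence $P\theta=0$, and the boundary fluxes are $r=\rho_i$, so $\theta$ solves (θ). Extend $U$ to $X\times\mathbb R$ as $\max_{0\le t\le1}(\phi_0-\Phi+tz)$. The unique maximiser is $0$ below the slab, $\theta$ in it, and $1$ above it. Thus $U\ge L$, with strict inequality exactly in the open slab. By (4) the first derivatives match at the boundary, so $U$ solves (U).

*Suppose $\theta$ solves (θ),* and take the corresponding admissible $\Phi$. The $z$-derivative of the left side of (5) is $P\theta=0$. So $r-\rho$ is independent of $t$. It vanishes at $t=0$, hence everywhere. At $t=1$ this gives $\Delta\Phi(\cdot,1)=\Delta\phi_1$, so $\Phi(\cdot,1)-\phi_1$ is constant. A vertical translation by $c$ adds $ct$ to $\Phi$, so exactly one translate gives a solution of (Φ).

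*Suppose $U$ solves (U).* A $C^1$ function cannot touch $L$ from above at its corner, so the corner lies in $\Omega$. Thus $U=0$ below $\Omega$ and $U=\phi_0-\phi_1+z$ above it. Then $\theta=U_z$ satisfies $P\theta=0$ with boundary values $0,1$, and so comes from an admissible $\Phi$. The function $\phi_0-\Phi+tz$ equals $U$ on $\overline\Omega$, since both have $z$-derivative $\theta$ and vanish on the lower boundary. The upper boundary now gives $\Phi(\cdot,1)=\phi_1$, and (5) gives $r=\rho$. So $\Phi$ solves (Φ).

These constructions are mutually inverse, since an admissible $\Phi$ is determined by its $\theta$. ∎
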